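\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cl}{Corollary}
\newtheorem{lm}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}^{n}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\gb}{\overline{g_{\infty}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\BigO}{O}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Area}{Area}

\title[Steady solitons with integrable Ricci decay]
{A short proof of cylindrical asymptotics for steady solitons with
integrable Ricci decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C25, 53E20}
\keywords{Ricci soliton, curvature estimate, asymptotically cylindrical}

\begin{document}

\begin{abstract}
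In this paper, we give a short proof of Hsiao's theorem that a steady
gradient Ricci soliton with proper potential and $\mathcal{L}^{1}$ decay of
the Ricci curvature has bounded curvature and approaches a Ricci flat
cylinder at an explicit rate. The curvature bound comes from a first
derivative test along the gradient of the potential. It needs no harmonic
coordinates, volume bounds or $\varepsilon$-regularity. The same local
estimate also gives a short proof of Hsiao's compactness theorem for gradient
Ricci solitons.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{gradient Ricci soliton} is a triple $(\M,g,f)$, consisting of a
Riemannian manifold and a smooth function on it, such that
\begin{equation}\label{eq-soliton}
    \Ric+\Hess f=\lambda g
\end{equation}
for a constant $\lambda$. It is \textit{steady} when $\lambda=0$. Solitons
generate self-similar solutions of the Ricci flow and model its
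singularities \cite{H82,H95}. All solitons in this paper are connected and
complete, and $r$ is the distance to a fixed point $p$.

\vskip0.2cm
One would like to know how far the Ricci tensor of a soliton controls its
full curvature. Munteanu and M.-T. Wang treated shrinking solitons by integral
estimates \cite{MWa11}. Chen bounded $\Rm$ in terms of $\Ric$ and the
injectivity radius \cite{C20}. For steady solitons with proper potential, Chan
and Hsiao \cite{CH25} showed that $\Rm$ has polynomial growth if
$|{\Ric}|=\BigO(r^{-1})$, and that $\Rm$ is bounded and the end is cylindrical
if $|{\Ric}|=\BigO(r^{-1-\epsilon})$. Hsiao \cite{Hs26} extended the latter
result to the following setting.
\begin{itemize}
    \item[\textbf{(A0)}] $(\M,g,f)$ is steady, noncompact and not Ricci flat,
    $f$ is proper and negative, and $\scal+|{\nabla f}|^{2}=1$.
    \item[\textbf{(A1)}] $|{\Ric}|=\BigO(h(r))$ as $r\to\infty$, where
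    $h\in\mathcal{L}^{1}([1,\infty))$ is eventually non-increasing.
\end{itemize}
We write
\[
    F:=-f,\qquad \Sigma_{t}:=\{F=t\},\qquad
    m(t):=\sup_{\{F\geq t\}}|{\Ric}|\quad(t\in\R).
\]
Our approach rests on a pointwise estimate.

\begin{thm}\label{thm-growth}
    Assume \textbf{(A0)} and $|{\Ric}|\to0$ at infinity. Then there are
    constants $c=c(n)$ and $C$ such that, for all $x\in\M$,
    \begin{equation}
        |{\Rm}|(x)\leq C\exp\left(c\int_{0}^{F(x)}m(s)\,ds\right).
    \end{equation}
\end{thm}

It gives the curvature bounds of \cite{Hs26} and \cite{CH25} just mentioned
at the same time.

\begin{cl}\label{cl-bounded}
    Assume \textbf{(A0)}. If \textbf{(A1)} holds, then $\Rm$ is bounded. If
    $|{\Ric}|=\BigO(r^{-1})$, then $|{\Rm}|=\BigO(r^{N})$ for some $N$.
\end{cl}

When $|{\Ric}|\to0$, we have $|{\nabla F}|\to1$. Fix any $R_{0}$ with
$|{\nabla F}|>\frac12$ on $\{F\geq R_{0}\}$. On this set let $\varphi_{t}$ be
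the flow of $X:=\nabla F/|{\nabla F}|^{2}$, and put $\N:=\Sigma_{R_{0}}$. Since
$XF=1$ and $F$ is proper, $\N$ is closed and
\[
    \Psi:\{F\geq R_{0}\}\to\N\times[R_{0},\infty),\qquad
    \Psi(x):=(\varphi_{R_{0}-F(x)}(x),F(x)),
\]
is a diffeomorphism. Our main purpose is a short proof of the next result.

\begin{thm}[{\cite[Theorem 2]{Hs26}}]\label{thm-main}
    Assume \textbf{(A0)} and \textbf{(A1)}. Then $\Rm$ is bounded, and $\N$
    carries a smooth Ricci flat metric $g_{\infty}$ for which
    $\gb:=dt^{2}+g_{\infty}$ has the following properties.
    \begin{enumerate}
        \item If $p_{i}\to\infty$ and
        $\varphi_{R_{0}-F(p_{i})}(p_{i})\to o\in\N$, then $(\M,g,p_{i})$
        converges smoothly to $(\N\times\R,\gb,(o,0))$.
        \item For each $k\geq0$ there is $C_{k}$ such that, whenever
        $r(x)\gg1$,
        \begin{equation}\label{eq-rate}
            \|(\Psi^{-1})^{*}g-\gb\|_{\mathcal{C}^{k}(\N\times[F(x),\infty),\,\gb)}
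            \leq C_{k}\int_{r(x)}^{\infty}h(s)\,ds.
        \end{equation}
    \end{enumerate}
\end{thm}

The proof in \cite{Hs26}, the only earlier one we know, bounds $\Rm$ in four
stages: $\mathcal{C}^{0}$ convergence of the end, almost Euclidean volume
ratios, Anderson's harmonic radius estimate \cite{A90}, and an
$\mathcal{L}^{p}$ and Schauder bootstrap. Here all four are replaced by one
observation. On a steady soliton
$\nabla_{\nabla F}\Rm=\nabla^{2}\Ric+\Ric\ast\Rm$ schematically, and Shi's
estimate for $\nabla^{2}\Ric$ is linear in $\Ric$. So wherever $|{\Rm}|$ is
large and almost maximal at its own scale, the derivative of $\log|{\Rm}|$
along $X$ is bounded by the Ricci curvature nearby. For the convergence we
apply Gronwall's inequality to the full metric in fixed coordinates. This
replaces the nested induction on the connections of the level sets in
\cite{Hs26}.

\vskip0.2cm
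These steps give \eqref{eq-rate} with lower limit $r(x)-C$. That is enough when
$h(s)\leq Ch(s+1)$, for instance for powers and exponentials. For general $h$
the shift can change the order of the integral, a point not discussed in
\cite{Hs26}. Lemma \ref{lm-doubling} removes the shift and is needed for
nothing else.

\vskip0.2cm
The tools are known ones. The derivative estimates are Shi's \cite{S89}, in
the elliptic form given by Deruelle \cite[Section 2.2]{D17}. The formula for
$\nabla_{\nabla F}\Rm$ appears in \cite[Section 2.1]{D17} and is used under an
integral sign in \cite{MWa11,CH25}. Chan and Hsiao also follow $\Rm$ along the
level set flow on expanders. Theorem \ref{thm-growth} is a soliton counterpart
of B. Wang's bound for $\Rm$ by the exponential of $\int\sup|{\Ric}|\,dt$ along
a noncollapsed Ricci flow \cite[Theorem 3.1]{W12}, which was proved by
compactness. The Gronwall step follows Hamilton \cite[Section 14]{H82}.

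\vskip0.2cm
Our proof of Theorem \ref{thm-main} does not use the compactness theorem of
\cite{Hs26}. That theorem also follows quickly from Shi's estimate, so we
include it. The class in question is recalled in Definition \ref{df-class}.

\begin{thm}[{\cite[Theorem 1]{Hs26}}]\label{thm-compact}
    Every sequence in $\mathfrak{M}(n,K,A,r_{0},\lambda,\alpha,\Lambda,C_{0})$
    has a subsequence converging in the pointed smooth sense to a member of
    the same class.
\end{thm}

The paper is arranged as follows. Section \ref{preliminary} collects standard
facts about solitons. Section \ref{estimate} contains the proof of Theorem
\ref{thm-growth}, and Section \ref{main} that of Theorem \ref{thm-main}.
Theorem \ref{thm-compact} is proved separately in Section \ref{compactness}.

\section{Preliminaries on gradient Ricci solitons}\label{preliminary}

In this section, we gather the facts used later. We write
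$\Delta_{f}:=\Delta-\nabla_{\nabla f}$, and $S\ast T$ stands for a universal
linear combination of contractions of $S\otimes T$. The value of $C$ may differ
between occurrences. We start with the usual identities; see \cite{H95} and
\cite[Section 2.1]{D17}.

\begin{lm}\label{lm-identities}
    On a gradient Ricci soliton,
    \begin{align}
        &\nabla\scal=2\Ric(\nabla f),\qquad
        \Delta_{f}\scal=2\lambda\scal-2|{\Ric}|^{2},\label{eq-scal}\\
        &R_{ijkl}\nabla_{l}f=\nabla_{j}R_{ik}-\nabla_{i}R_{jk},\label{eq-Rm df}\\
        &\Delta_{f}R_{ik}=2\lambda R_{ik}-2R_{ijkl}R_{jl},\qquad
        \Delta_{f}\Rm=2\lambda\Rm+\Rm\ast\Rm.\label{eq-elliptic}
    \end{align}
\end{lm}

Next is Shi's estimate \cite{S89,D17}. We recall its proof, because it matters
that the bound is linear in $T$ and requires no noncollapsing.

\begin{lm}\label{lm-Shi}
    Suppose that a gradient Ricci soliton satisfies $|\lambda|\leq\rho^{-2}$,
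    $|{\Rm}|\leq\rho^{-2}$ and $|{\nabla f}|\leq\rho^{-1}$ on $B(x,\rho)$. Then
    for $T\in\{\Rm,\Ric\}$ and $k\geq0$,
    \[
        |\nabla^{k}T|(x)\leq C(n,k)\,\rho^{-k}\sup_{B(x,\rho)}|T|.
    \]
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-Shi}]
    Scale so that $\rho=1$. We may assume $T\not\equiv0$ on $B(x,1)$. Set
    $S:=T/\sup_{B(x,1)}|T|$ and $u_{k}:=|\nabla^{k}S|^{2}$. Differentiating
    \eqref{eq-elliptic}, and using \eqref{eq-soliton} and \eqref{eq-Rm df} in
    the commutators, gives
    \begin{equation}\label{eq-commuted}
        \Delta_{f}\nabla^{k}S=(k+2)\lambda\nabla^{k}S
        +\sum_{j=0}^{k}\nabla^{j}\Rm\ast\nabla^{k-j}S.
    \end{equation}
    We treat $T=\Rm$ first, where $|\nabla^{j}\Rm|\leq|\nabla^{j}S|$. For
    $T=\Ric$, the first case bounds every $\nabla^{j}\Rm$ on
    $\overline{B}(x,\frac12)$.

    In both cases we show by induction that $u_{k}\leq C$ on
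    $B_{k}:=\overline{B}(x,2^{-k-1})$. We have $u_{0}\leq1$. If the claim holds
    below order $k$, then \eqref{eq-commuted} gives, on $B_{k-1}$,
    \[
        \Delta_{f}u_{k-1}\geq2u_{k}-C,\qquad
        \Delta_{f}u_{k}\geq2u_{k+1}-C(u_{k}+1).
    \]
    Let $\eta$ be a non-increasing cutoff function of $d(x,\cdot)$, equal to
    $1$ on $B_{k}$ and to $0$ outside $B_{k-1}$. Then $|\nabla\eta|\leq C$, and
    Laplacian comparison gives $\Delta_{f}\eta\geq-C$ in the barrier sense.
    Since $|\nabla u_{k}|\leq2\sqrt{u_{k}u_{k+1}}$,
    \[
        \Delta_{f}(\eta^{2}u_{k})\geq2\eta^{2}u_{k+1}
        -C\eta\sqrt{u_{k}u_{k+1}}-C(u_{k}+1)\geq-C'(u_{k}+1).
    \]
    Thus $v:=\eta^{2}u_{k}+C'u_{k-1}$ satisfies $\Delta_{f}v\geq C'u_{k}-C$. At
    a maximum point of $v$ on $B_{k-1}$, either $\eta=0$ or $u_{k}\leq C$. Hence
    $v\leq C$, and so $u_{k}\leq C$ on $B_{k}$.
\end{proof}

The last lemma is also known; see \cite{C19,Hs26} for the growth of $F$ and
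\cite{MW11} for connectedness at infinity. In our setting it has a direct
proof, whose final part is a second variation argument in the style of Ambrose
\cite{Am57}.

\begin{lm}\label{lm-end}
    Assume \textbf{(A0)} and $|{\Ric}|\to0$. Then $|{\nabla F}|\leq1$, and hence
    $F\leq r+F(p)$. If \textbf{(A1)} holds, then also
    \begin{equation}\label{eq-m and h}
        m(t)\leq Ch(t-F(p))\ \text{ for }t\gg1,\qquad r\leq F+C,
    \end{equation}
    and $\N$ is connected.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-end}]
    Since $\Delta_{f}\scal\leq0$ and $\scal\to0$, the minimum principle gives
    $\scal\geq0$, that is, $|{\nabla F}|\leq1$.

    Now assume \textbf{(A1)}. The bound on $m$ holds because $r\geq t-F(p)$ on
    $\{F\geq t\}$. In particular $m$ is integrable at $+\infty$. As
    $|X|=(1-\scal)^{-1/2}\leq1+Cm(F)$, the flow line from $\N$ to $x$ has length
    at most $F(x)+C$. This gives $r\leq F+C$.

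    If $\N$ were disconnected, $\M$ would have at least two ends and would
    contain a unit speed line $\gamma$. The function $u:=F\circ\gamma$ satisfies
    $u(s)=|s|+\BigO(1)$, and so $u''=\Ric(\gamma',\gamma')$ is integrable. Hence
    $u'(\pm\infty)=\pm1$ and $\int u''=2$. For $\phi(s)=(1-|s|/L)_{+}$, the
    second variation formula gives
    $\int\phi^{2}u''\leq(n-1)\int(\phi')^{2}=2(n-1)/L$. Letting $L\to\infty$
    yields $2\leq0$, a contradiction.
\end{proof}

\section{A curvature estimate for steady Ricci solitons}\label{estimate}

On a steady soliton $\Hess F=\Ric$, so the second Bianchi identity gives
\[
    \nabla_{\nabla F}R_{ijkl}
    =\nabla_{k}(R_{ijql}\nabla_{q}F)+\nabla_{l}(R_{ijkq}\nabla_{q}F)
    -R_{ijql}R_{qk}-R_{ijkq}R_{ql}.
\]
By \eqref{eq-Rm df}, it follows that
\begin{equation}\label{eq-transport}
    |\nabla_{\nabla F}\Rm|\leq C(n)\left(|\nabla^{2}\Ric|+|{\Ric}||{\Rm}|\right).
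\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-growth}]
    Consider a point $x$ with $F(x)\geq R_{0}$ such that
    \begin{equation}\label{eq-good point}
        Q:=|{\Rm}|(x)\geq1\quad\text{and}\quad
        |{\Rm}|\leq8Q\ \text{ on }B\big(x,(8Q)^{-1/2}\big).
    \end{equation}
    On this ball $|{\Ric}|\leq m(F(x)-1)$, because $|{\nabla F}|\leq1$. Lemma
    \ref{lm-Shi} gives $|\nabla^{2}\Ric|(x)\leq C(n)\,Q\,m(F(x)-1)$. By
    \eqref{eq-transport}, there is $c=c(n)$ such that
    \begin{equation}\label{eq-log derivative}
        (X\log|{\Rm}|)(x)\leq c\,m(F(x)-1).
    \end{equation}

    With this $c$, let $\psi(t):=\exp\big(-c\int_{0}^{t}m(s-1)\,ds\big)$. The
    function $m$ is continuous on $[R_{0},\infty)$ and tends to $0$. So we can
    fix $a>R_{0}+1$ such that $\psi$ is $\mathcal{C}^{1}$ on $[a,\infty)$ and
    $\psi(t+1)\geq\frac12\psi(t)$ there. For $L>a$, let $x$ be a maximum point of
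    \[
        W:=(L-F)^{2}\,\psi(F)\,|{\Rm}|
    \]
    on the compact set $\{F\leq L\}$. Put $t:=F(x)$ and $Q:=|{\Rm}|(x)$. We
    claim that
    \begin{equation}\label{eq-alternatives}
        t\leq a\quad\text{or}\quad Q\leq1\quad\text{or}\quad(L-t)^{2}Q\leq1.
    \end{equation}
    If not, then $(8Q)^{-1/2}\leq\frac12\min\{1,L-t\}$. On $B(x,(8Q)^{-1/2})$ we
    therefore have $L-F\geq\frac12(L-t)$ and $\psi(F)\geq\frac12\psi(t)$, so
    $W\leq W(x)$ implies \eqref{eq-good point}. Since $x$ is an interior maximum,
    \eqref{eq-log derivative} gives
    \[
        0=(X\log W)(x)\leq-\frac{2}{L-t}-c\,m(t-1)+c\,m(t-1)<0,
    \]
    which is absurd.

    Each alternative in \eqref{eq-alternatives} gives $\max W\leq CL^{2}$ with
    $C:=1+\max_{\{F\leq a\}}|{\Rm}|$. Dividing by $L^{2}$ and letting
    $L\to\infty$, we obtain $\psi(F)|{\Rm}|\leq C$ on $\M$. The theorem follows,
    as $\int_{0}^{t}m(s-1)\,ds\leq m(-1)+\int_{0}^{t}m(s)\,ds$.
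\end{proof}

\begin{proof}[Proof of Corollary \ref{cl-bounded}]
    In both cases $|{\Ric}|\to0$. By Lemma \ref{lm-end}, $\int_{0}^{F}m$ is
    bounded in the first case and is $\BigO(\log r)$ in the second.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{main}

Throughout this section we assume \textbf{(A0)} and \textbf{(A1)}, and use
$\Psi$ to identify $\{F\geq R_{0}\}$ with $\N\times[R_{0},\infty)$. Then $F=t$,
$X=\partial_{t}$, and $g=|{\nabla F}|^{-2}dt^{2}+g_{t}$ for metrics $g_{t}$ on
$\N$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
    The curvature is bounded by Corollary \ref{cl-bounded}. Hence Lemma
    \ref{lm-Shi} applies at every point with one fixed $\rho\leq1$, and gives
    \begin{equation}\label{eq-nabla k Ric}
        |\nabla^{k}\Ric|\leq C_{k}\,m(t-1).
    \end{equation}
    The Lie derivative $E:=\partial_{t}g$ is twice the symmetric part of
    \[
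        \nabla_{i}X_{j}=|{\nabla F}|^{-2}R_{ij}
        -2|{\nabla F}|^{-4}R_{il}\nabla_{l}F\,\nabla_{j}F.
    \]
    Every term of $\nabla^{k}E$ contains a factor $\nabla^{j}\Ric$, and its
    other factors are bounded. Therefore $|\nabla^{k}E|\leq C_{k}\,m(t-1)$.

    \vskip0.2cm
    Cover $\N$ by finitely many closed coordinate balls and add $t$ as the last
    coordinate. Let $\partial^{k}$ denote the partial derivatives of order $k$
    in all $n$ variables. We claim that for every $k\geq0$,
    \begin{equation}\label{eq-claim}
        |\partial^{k}g|\leq C_{k}\quad\text{and}\quad
        |\partial_{t}\partial^{k}g|\leq C_{k}\,m(t-1).
    \end{equation}
    For a constant vector $v\neq0$ we have
    $|\partial_{t}\log g(v,v)|\leq Cm(t-1)$, which is integrable. So $g_{ij}$
    and $g^{ij}$ are bounded, and \eqref{eq-claim} holds for $k=0$. Suppose it
    holds below order $k$. The components of $\partial^{k}E$ are linear in those
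    of $E,\dots,\nabla^{k}E$. The coefficients are polynomials in
    $\Gamma,\dots,\partial^{k-1}\Gamma$ in which $\partial^{k-1}\Gamma$ occurs at
    most linearly. Thus
    \[
        |\partial_{t}\partial^{k}g|=|\partial^{k}E|
        \leq C_{k}\,m(t-1)\left(1+|\partial^{k}g|\right),
    \]
    and Gronwall's inequality gives \eqref{eq-claim} at order $k$.

    \vskip0.2cm
    Integrate \eqref{eq-claim} in $t$. As $s\to\infty$, the translates
    $g(y,t+s)$ converge with all derivatives to a smooth metric $\gb$ that does
    not depend on $t$, and
    \begin{equation}\label{eq-rate in m}
        \|g-\gb\|_{\mathcal{C}^{k}(\N\times[t,\infty),\,\gb)}
        \leq C_{k}\int_{t-1}^{\infty}m(s)\,ds.
    \end{equation}
    Since $|{\nabla F}|\to1$, we have $\gb=dt^{2}+g_{\infty}$. Since
    $|{\Ric}|\to0$, both $\gb$ and $g_{\infty}$ are Ricci flat. For (1), write
    $p_{i}=(y_{i},t_{i})$ and choose diffeomorphisms $\theta_{i}$ of $\N$ with
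    $\theta_{i}(o)=y_{i}$ and $\theta_{i}\to\mathrm{id}$ smoothly. As $\N$ is
    connected, the maps $(y,t)\mapsto(\theta_{i}(y),t+t_{i})$ realize the
    pointed convergence.

    \vskip0.2cm
    For (2), use \eqref{eq-m and h} to fix an integer $j\geq0$ with
    $F-1+j\geq r+F(p)$ on $\M$. Applying Lemma \ref{lm-doubling} below $j$
    times, and then \eqref{eq-m and h}, we get for $r(x)\gg1$
    \[
        \int_{F(x)-1}^{\infty}m(s)\,ds
        \leq C\int_{r(x)+F(p)}^{\infty}m(s)\,ds
        \leq C\int_{r(x)}^{\infty}h(s)\,ds.
    \]
    Together with \eqref{eq-rate in m}, this is \eqref{eq-rate}.
\end{proof}

The remaining lemma uses only \eqref{eq-nabla k Ric} and \eqref{eq-rate in m}
from the proof above. Its first step uses a familiar divergence identity (see
\cite{MS13}) to get a weak form of the exponential lower bound of Chow, Lu and
Yang \cite{CLY11}. Its second step chooses a weight that avoids the indicial
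roots, as in the three-annulus method of Simon \cite{Si85}.

\begin{lm}\label{lm-doubling}
    There is $C$ such that $m(t)\leq Cm(t+1)$ for all $t\geq R_{0}$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-doubling}]
    By \eqref{eq-scal} and the contracted Bianchi identity, the vector field
    $e^{F}\Ric(\nabla F)$ has divergence $e^{F}|{\Ric}|^{2}$. Hence
    \[
        \int_{\{F\leq t\}}e^{F}|{\Ric}|^{2}\leq e^{t}\,m(t)\Area(\Sigma_{t}).
    \]
    The areas are bounded by \eqref{eq-rate in m}, and $\Ric\not\equiv0$. So
    there is $\delta>0$ with $m(t)\geq\delta e^{-t}$ for $t\geq R_{0}$.

    \vskip0.2cm
    Let $\overline{R}_{ijkl}$ be the curvature of $\gb$. The operator
    $(PT)_{ik}:=-\Delta_{g_{\infty}}T_{ik}-2\overline{R}_{ijkl}T_{jl}$ acts on
    sections of $\mathrm{Sym}^{2}(T^{*}\N\oplus\R\,dt)$ over the closed manifold
    $\N$. It is elliptic and self-adjoint, so its spectrum is discrete. Fix
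    $\tau>1$ such that $\tau^{2}-\tau$ is not an eigenvalue, and set
    $w(t):=e^{\tau t}m(t)\geq\delta$.

    Suppose that $m(t_{i})/m(t_{i}-1)\to0$ for some $t_{i}\geq R_{0}+1$. Let
    $s_{i}$ maximize $w$ on $[R_{0},t_{i}]$. Then
    $\epsilon_{i}:=w(t_{i})/w(s_{i})\to0$. Thus $w(s_{i})\to\infty$, and so
    $s_{i}\to\infty$. Moreover,
    \begin{equation}\label{eq-envelope}
        \frac{m(s_{i}+t)}{m(s_{i})}\leq\max\{e^{-\tau t},\epsilon_{i}\}
        \qquad\text{for }t\geq R_{0}-s_{i}.
    \end{equation}
    Indeed, for $s_{i}+t\leq t_{i}$ this follows from the choice of $s_{i}$, and
    otherwise $m(s_{i}+t)\leq m(t_{i})\leq\epsilon_{i}m(s_{i})$.

    Let $T_{i}(y,t):=\Ric(y,s_{i}+t)/m(s_{i})$, with norms taken in the
    translated metrics. The maximum of $|T_{i}|$ over $\{t\geq0\}$ is $1$. By
    \eqref{eq-envelope} it is attained at $t=0$ once $\epsilon_{i}<1$. By
    \eqref{eq-nabla k Ric}, \eqref{eq-rate in m} and \eqref{eq-envelope}, a
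    subsequence of $T_{i}$ converges smoothly on compact subsets of
    $\N\times\R$ to a tensor $T\not\equiv0$. Passing to the limit in
    \eqref{eq-elliptic} and \eqref{eq-envelope}, we find
    \[
        \partial_{t}^{2}T+\partial_{t}T=PT,\qquad|T|\leq e^{-\tau t}
        \qquad\text{on }\N\times\R.
    \]
    Take an eigensection of $P$, with eigenvalue $\mu$, along which the
    coefficient $b(t)$ of $T(\cdot,t)$ is not identically zero. Then
    $b''+b'=\mu b$, and $e^{\tau t}b$ is bounded on all of $\R$. So
    $z^{2}+z=\mu$ has a root with real part $-\tau$. Non-real roots have real
    part $-\frac12$, so this root is $-\tau$ and $\mu=\tau^{2}-\tau$. This
    contradicts the choice of $\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm-compact}}\label{compactness}

We first recall the class introduced in \cite{Hs26}.

\begin{df}\label{df-class}
    Let $K,r_{0}$ be positive continuous functions on $[0,\infty)$, and let
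    $\alpha\in(0,1)$ and $\Lambda\geq1$. A pointed soliton $(\M,g,f,p)$
    satisfying \eqref{eq-soliton} lies in
    $\mathfrak{M}(n,K,A,r_{0},\lambda,\alpha,\Lambda,C_{0})$ if
    \[
        |{\scal}|\leq K(r),\qquad|f(p)|\leq A,\qquad
        \scal+|{\nabla f}|^{2}=2\lambda f+C_{0},
    \]
    and the harmonic radius at each $q$ is at least $\rho:=r_{0}(r(q))$. The
    last condition means that $B(q,\rho)$ has harmonic coordinates in which
    \begin{equation}\label{eq-chart}
    \begin{gathered}
        \Lambda^{-1}\delta_{ij}\leq g_{ij}\leq\Lambda\delta_{ij},\\
        \sum_{l}\left(\rho\sup|\partial_{l}g_{ij}|
        +\rho^{1+\alpha}[\partial_{l}g_{ij}]_{\alpha}\right)\leq\Lambda-1,
    \end{gathered}
    \end{equation}
    where $[\,\cdot\,]_{\alpha}$ is the H\"older seminorm with respect to
    $d_{g}$.
\end{df}

The curvature bound below uses only the $\mathcal{C}^{1}$ part of
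\eqref{eq-chart}, and not the harmonicity of the coordinates.

\begin{proof}[Proof of Theorem \ref{thm-compact}]
    Fix $R>1$. Constants now depend only on $R$ and the parameters of the class.
    On $B(p,R)$ we have $|{\nabla f}|^{2}\leq2|\lambda||f|+C$. Integration along
    minimal geodesics from $p$ gives $|f|+|{\nabla f}|\leq C$ there.

    Let $x$ maximize $(R-r)^{2}|{\Rm}|$ on $\overline{B}(p,R)$, and put
    $Q:=|{\Rm}|(x)$. To bound this maximum, we may assume that it exceeds $4$ and
    that $Q$ is large. Then $|{\Rm}|\leq4Q$ on $B(x,Q^{-1/2})$, and Lemma
    \ref{lm-Shi} gives $|\nabla\Rm|\leq CQ^{3/2}$ on $B(x,\frac12Q^{-1/2})$. In
    the chart at $x$, the quantities $g_{ij}$, $g^{ij}$ and $\Gamma$ are bounded.
    So the components of the $(1,3)$-tensor $\Rm$ have partial derivatives at
    most $CQ^{3/2}$ on this ball. For large $Q$, the ball contains the coordinate
    cube of side $\ell:=Q^{-3/4}$ centered at $x$. Schematically
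    $\Rm=\partial\Gamma+\Gamma\ast\Gamma$, so by the fundamental theorem of
    calculus each component has average $\BigO(\ell^{-1})$ over the cube.
    Comparing the values at $x$ with these averages,
    \[
        Q\leq C\ell Q^{3/2}+C\ell^{-1}\leq CQ^{3/4}.
    \]
    Hence $Q\leq C$, and $|{\Rm}|\leq C$ on $B(p,R-1)$.

    \vskip0.2cm
    Since $R$ is arbitrary, Lemma \ref{lm-Shi} and \eqref{eq-soliton} bound all
    derivatives of $\Rm$ and $f$ on each ball about $p$. The chart at $p$ bounds
    the volume of $B(p,r_{0}(0))$ from below. A curvature bound and a lower
    volume bound on a ball give a lower bound for the injectivity radius at its
    center \cite{CGT82}. Complete pointed manifolds with these derivative bounds
    and this injectivity radius bound subconverge smoothly to a complete limit
    \cite[Chapter 5]{MT07}. The potentials subconverge by the Arzel\`a--Ascoli
    theorem.

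    \vskip0.2cm
    The soliton equation and the pointwise conditions in Definition
    \ref{df-class} pass to the limit. For the harmonic radius, let $q_{i}\to q$,
    and let $u_{i}$ be the given charts at $q_{i}$, translated so that
    $u_{i}(q_{i})=0$. They are harmonic with bounded gradients. So a subsequence
    converges smoothly on compact subsets of $B(q,r_{0}(r(q)))$ to a harmonic map
    $u$ into $\R^{n}$, which is a local diffeomorphism by \eqref{eq-chart}. If
    $u$ took the same value at two points, then for large $i$ the map $u_{i}$
    would take that value near both, which is impossible. Thus $u$ is a chart,
    and \eqref{eq-chart} holds for it in the limit.
\end{proof}

\end{document}
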